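# Fiedler Vector Approximation with an Optimal Number of Interacting Random Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doshi and Eun proposed to approximate the Fiedler vector of a graph by two competing groups of $n$ random walkers, and justified the method by letting $n\to\infty$ on a fixed graph. We prove a finite-$n$ theorem for the same process on every reversible Markov chain. Let $\theta\le t_{\rm hit}/t_{\rm rel}$ be the largest mean hitting time from stationarity, measured in relaxation times. If the interaction rate exceeds an explicit threshold and $n\ge C\theta$, then from every initial configuration, and at all times after a burn-in, the squared angular error is $O(\theta/n)$. The constants depend only on the relative gap after $\lambda_2$ and on the margin above the threshold. From a random seeded start the burn-in is $O(t_{\rm rel}\log n)$. On vertex-transitive graphs we show that order $\theta$ walkers are necessary and that the instantaneous error is of order $\theta/n$. The threshold on the interaction rate is exact for every graph Laplacian.

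## 1 Introduction

The Fiedler vector [7] is the eigenvector of the second smallest eigenvalue of a graph Laplacian, and it is the basic tool of spectral bi-partitioning. Doshi and Eun [6] showed how to approach it with random walks. Two groups of $n$ walkers move on the graph. Walkers of different groups that share a node kill each other at rate $\kappa/n$, and a killed walker restarts at a member of its own group. The difference of the two empirical distributions estimates the Fiedler vector.

Their main result [6, Theorem 4.3 and Proposition 5.1] says that the Fiedler direction is the only stable equilibrium of the normalized fluid limit, and that the process stays near it in the long run if $\kappa$ and $n$ are sufficiently large. It gives no value for $n$ and no convergence time. The one quantitative estimate [6, Theorem 3.4] is informative on $[0,T]$ only for $n\gtrsim N^4(1+\kappa)Te^{2MT}$, where $N$ is the number of nodes and $M$ is a Lipschitz constant. Yet their simulations succeed with $n$ far below $N$. In that regime most nodes are empty, and the fluid limit does not describe the process.

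Systems of this kind go back to Burdzy, Hołyst, Ingerman and March [2]. The closest rigorous work is by Burdzy and Quastel [3], who proved a hydrodynamic limit on lattice approximations of analytic domains, with $n$ proportional to $N$. We use two of their observations: the difference of the two types obeys a linear equation, and mixing of the types forces a high killing rate. A threshold for the annihilation strength is also familiar in quantum Monte Carlo [12]. Other ways to extract non-leading eigenvectors from trajectories use stochastic Hebbian updates [14] or Galerkin projections [4]. We know of no bound on the number of walkers that the process of [6] needs on a general graph.

In this paper we show that $O(t_{\rm hit}/t_{\rm rel})$ walkers suffice, with no logarithmic loss and no other dependence on the graph. We work with the finite system throughout and treat it as a noisy power method, in the spirit of [8]. The noise is controlled by a martingale of the kind introduced for Fleming–Viot systems in [13, 5]. The main new tool is a collision inequality valid for every reversible chain. Like Oliveira's meeting time lemma [10], it uses hitting times to control meetings with an arbitrary fixed path.

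Section 2 fixes the notation. Section 3 defines the process and states the theorems and the two basic estimates. Section 4 constructs a Lyapunov function and shows that the Fiedler direction is stable at finite $n$. Section 5 bounds the time needed to reach it and completes the upper bounds. Section 6 proves the lower bounds, and Section 7 concludes.

## 2 Preliminaries

### 2.1 Basic notations

Let $Q$ be the kernel of an irreducible continuous time Markov chain on $N\ge3$ nodes, reversible with respect to $\pi$, and let $P_t=e^{tQ}$. The main example is $Q=-L$ for a graph Laplacian $L$, where $\pi$ is uniform. Measures are row vectors, and $\mu(f)=\sum_j\mu_jf(j)$.

Let $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$ be the eigenvalues of $-Q$, with eigenfunctions $\varphi_k$ orthonormal in $L^2(\pi)$. Write $\varphi=\varphi_2$. The Fiedler vector is the left eigenvector $v_2=\pi\varphi$. We use the norms
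$$\|\mu\|_1=\sum_j|\mu_j|,\qquad \|\mu\|_2^2=\sum_j\frac{\mu_j^2}{\pi_j}=\sum_k\mu(\varphi_k)^2 ,$$
which satisfy $\|\mu\|_1\le\|\mu\|_2$. Angles refer to $\|\cdot\|_2$, so for a graph Laplacian they are Euclidean angles.

Fix $\delta\in(0,1]$. Call an index $k\ge2$ *high* if $\lambda_k\ge(1+\delta)\lambda_2$, and *low* otherwise. Put
$$\|\mu\|_{\rm hi}^2=\sum_{k\ \rm high}\frac{\lambda_2}{\lambda_k}\mu(\varphi_k)^2,\qquad \|\mu\|_{\rm lo}^2=\sum_{k\ \rm low}\frac{\lambda_2}{\lambda_k}\mu(\varphi_k)^2 .$$
Unless stated otherwise, $C$ denotes a constant that depends only on $\delta$ and may change from line to line.

### 2.2 Hitting times

Let $T_j$ be the hitting time of $j$, let $t_{\rm hit}=\max_{i,j}\mathbb E_iT_j$, and let $t_{\rm rel}=1/\lambda_2$. By the spectral formula for hitting times [1, Chapters 2 and 3],
$$\theta:=\lambda_2\max_j\mathbb E_\pi T_j=\max_j\sum_{k\ge2}\frac{\lambda_2}{\lambda_k}\varphi_k(j)^2. \tag{1}$$
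Hence $\varphi^2\le\theta$ and $1\le\theta\le\min\{t_{\rm hit}/t_{\rm rel},\,1/\pi_{\min}\}$.

For a graph Laplacian this gives $\theta\le N$. A bottleneck makes $\theta$ much smaller. For two equal cliques joined by one edge, $\lambda_2\le4/N$ and $t_{\rm hit}\le3N$, so $\theta\le12$ for every $N$.

## 3 The interacting process at finite $n$

### 3.1 The interacting stochastic process

The process is that of [6]. There are $n$ walkers of type $x$ and $n$ of type $y$, each moving according to $Q$. A walker is killed at rate $\kappa/n$ by each walker of the other type at its node. It then moves at once to the position of a uniformly chosen walker of its own type, possibly itself. Let $x_t,y_t$ be the two empirical distributions, and set
$$z=x-y,\quad s=x+y,\quad r_j=\kappa x_jy_j,\quad \Lambda=\sum_jr_j,\quad A_t=\int_0^t\Lambda_{t'}\,dt' .$$
A type-$x$ walker moves from $j$ to $i$ at total rate $n(Q_{ji}x_j+r_jx_i)$. Therefore
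$$\text{the drift of }x(f)\text{ is }x(Qf)+\Lambda x(f)-r(f), \tag{2}$$
and likewise for $y$. The two types have no common jumps.

The configuration is a finite irreducible chain. Its stationary law is invariant under exchange of the types, so the average of $z$ over all time is zero. A statement at fixed $n$ must therefore ignore the sign and average over a finite window. We define
$$\mathcal E(t)=\sin^2\angle\Big(\int_t^{t+t_{\rm rel}}z_{t'}\,dt',\ v_2\Big),$$
with $\mathcal E(t)=1$ if the integral vanishes. We also put
$$\beta=\pi(|\varphi|)\in[\theta^{-1/2},1],\qquad u=\beta\,z(\varphi).$$
Thus $|u|$ is the $\ell^1$ mass of the Fiedler component of $z$.

A *seeded start* has a parameter $m\ge\theta$ dividing $n$. For each type, draw $m$ nodes independently from $\pi$ and put $n/m$ walkers on each. Set $\eta_m=(\theta/m)^{1/2}+(m/n)^{1/3}$.

### 3.2 Main results

**Theorem 3.1.** *There is $C=C(\delta)$ such that the following holds whenever*
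$$\lambda_3\ge(1+\delta)\lambda_2,\qquad \kappa\pi_{\min}\ge(1+\delta)\lambda_2,\qquad n\ge C\theta .$$

*(i) For every initial configuration, every $t\ge n^4t_{\rm rel}$ and every $\varepsilon>0$,*
$$\mathbb E\,\mathcal E(t)\le\frac{C\theta}n,\qquad \mathbb E\min\Big\{1,\frac{\|z_t\|_{\rm hi}^2}{u_t^2}\Big\}\le\frac{C\theta}n,\qquad \mathbb P(|u_t|\le\varepsilon)\le C\Big(\varepsilon+\frac1n\Big).$$

*(ii) From a seeded start, for every $t\ge Ct_{\rm rel}\log n$ and every $\varepsilon>0$,*
$$\mathbb P(\mathcal E(t)>\varepsilon)\le\frac{C\theta}{n\varepsilon}+C\eta_m .$$

By the ergodic theorem, (i) shows that the long-run fraction of time with $\mathcal E(t)>\varepsilon$ is almost surely at most $C\theta/(n\varepsilon)$. This is a finite-$n$ form of [6, Proposition 5.1].

In (ii), take $m$ of order $\theta$ and $n$ of order $\theta/\varepsilon$, with suitable constants. The error is then at most $\varepsilon$ with probability $0.9$. The total walking time, summed over all walkers, is $O(\varepsilon^{-1}t_{\rm hit}\log(2\theta/\varepsilon))$. None of the bounds deteriorates as $\kappa\to\infty$.

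The next theorem makes no assumption on the spectrum.

**Theorem 3.2.** *For $\varepsilon\in(0,1]$ there is $C=C(\delta,\varepsilon)$ such that the following holds if $\kappa\pi_{\min}\ge(1+\delta)\lambda_2$ and $n\ge C\theta$. From any start, a configuration with $\|z\|_{\rm hi}<\varepsilon\|z\|_{\rm lo}$ is reached by time $n^4t_{\rm rel}$ with probability at least $1-C/n$. From a seeded start, one is reached by time $Ct_{\rm rel}\log n$ with probability at least $1-C\eta_m$.*

The conditions on $n$ and $\kappa$ cannot be weakened.

**Theorem 3.3.** *Let $Q=-L$ for a connected weighted graph, and let the process be stationary. In (i) and (ii), assume that the graph is vertex-transitive and that $\lambda_3\ge(1+\delta)\lambda_2$.*

*(i) For all $\kappa$ and $n$, we have $|z(\varphi)|\le2$ and $\mathbb E\|z\|_{\rm hi}^2\ge2(\theta-1)/n$. Under the hypotheses of Theorem 3.1, also $\mathbb E\|z\|_{\rm hi}^2\le C\theta/n$.*

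*(ii) For every $K$ there is $c_*=c_*(\delta,K)>0$ with the following property. If $1/c_*\le n\le c_*\theta$, then for every $\kappa$ the bound $\mathbb P(|u|\le\varepsilon)\le K(\varepsilon+1/n)$ fails for some $\varepsilon>0$.*

*(iii) On any fixed graph, if $\kappa\pi_{\min}<\lambda_2$, then $z\to0$ in probability as $n\to\infty$.*

### 3.3 Noise and collisions

From now on we rescale time so that $\lambda_2=1$. Initial configurations are deterministic unless stated otherwise. Write $\Gamma f(j)=\sum_{i\ne j}Q_{ji}|f(i)-f(j)|^2$.

**Lemma 3.4.** (Proof in Appendix A.1.) *Let $f$ take values in a Euclidean space, let $h>0$, and put $f_t=P_{h-t}f$. Then*
$$M^z_t=e^{-A_t}z_t(f_t)-z_0(f_0),\qquad M^s_t=e^{-A_t}s_t(f_t)-s_0(f_0)+2\int_0^te^{-A_{t'}}r_{t'}(f_{t'})\,dt'$$
*are martingales on $[0,h]$. Let $M$ be either of them, let $M^*=\sup_{t\le h}|M_t|$, and let $q\ge2$. Then*
$$\mathbb E|M_h|^2\le\frac3n s_0(P_h|f|^2),\qquad \|M^*\|_{L^q}\le\frac{C_q\|f\|_\infty}{\sqrt n},$$
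$$\|M^*\|_{L^q}^2\le C_q\Big(\frac{s_0(P_h|f|^2)}n+\frac{\|f\|_\infty^2}{n^{3/2}}\Big),$$
*where $C_q$ depends only on $q$.*

For the rest of this section and in Sections 4 and 5, we assume $\kappa\pi_{\min}\ge1+\delta$. For $0<\tau\le1$ we write $\operatorname{av}_t=\tau^{-1}\int_0^\tau dt$. A bar denotes free evolution, so that $\bar x_t=x_0P_t$, and similarly for $y,z,s$.

The next lemma says that the two types cannot overlap without many killings, however sparse the walkers are.

**Lemma 3.5.** (Proof in Appendix A.2.) *Let $K,a>0$ and $\psi\ge0$. Put $\psi_t=P_{\tau-t}\psi$ and $\varsigma=\tau\wedge\inf\{t:A_t\ge a\}$, and define*
$$I=\mathbb E\int_0^\varsigma r_t(\psi_t)\,dt,\qquad J=\mathbb E[s_\varsigma(\psi_\varsigma);\,\varsigma<\tau].$$
*Then*
$$\operatorname{av}_t\sum_j\frac{\bar x_t(j)\bar y_t(j)}{\bar s_t(j)+K\pi_j}\psi_t(j)\ \le\ \Big(2+\frac1{(1+\delta)K\tau}\Big)I+J+2\sqrt{\frac{\theta}{nK\tau}}\;s_0(\psi_0).$$

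It has a local and a global consequence.

**Corollary 3.6.** (Proof in Appendix A.3.)

*(i) If $n\ge1600\,\theta$, then for every $\psi\ge0$,*
$$\mathbb E\big[e^{-2A_\tau}s_\tau(\psi)\big]\le\tfrac{24}{25}s_0(P_\tau\psi)+\frac{\pi(\psi)}\tau+\operatorname{av}_t|\bar z_t|(P_{\tau-t}\psi).$$

*(ii) Let $p=80$. There are $\tau_1,c_0>0$, depending only on $\delta$, such that if $\tau\le\tau_1$, $n\ge C\theta/\tau$ and $\operatorname{av}_t\|\bar z_t\|_1\le c_0$, then*
$$\mathbb E\,e^{-pA_\tau}\le e^{-p(1+\delta/2)\tau}.$$

Since $\operatorname{av}_te^{-2\lambda t}\le1/(2\lambda\tau)$, we also have
$$\operatorname{av}_t\|\bar z_t\|_2\le\frac{\|z_0\|_{\rm lo}+\|z_0\|_{\rm hi}}{\sqrt\tau},\qquad\text{and, if }\lambda_3\ge1+\delta,\quad \operatorname{av}_t\|\bar z_t\|_1\le|u_0|+\frac{\|z_0\|_{\rm hi}}{\sqrt\tau}. \tag{3}$$

## 4 A Lyapunov function and stability of the Fiedler direction

In this section $\lambda_3\ge1+\delta$, $n\ge C\theta$ and $p=80$.

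### 4.1 The Lyapunov function

The process $e^{t-A_t}u_t$ is a martingale. We compare it with three quantities that decay faster under the same normalization:

- the high modes of $z$;
- a constant, which represents the total mass;
- the number of walkers at nodes where $|\varphi|$ is large, which governs the noise in $u$.

For the last of these, let $\psi=\beta^2\int_0^\infty e^{-t}P_t\varphi^2\,dt$. Using $P_t\varphi^2\ge e^{-2t}\varphi^2$ for the final inequality, we have
$$\pi(\psi)\le1,\quad \psi\le\theta,\quad \pi(\psi^2)^{1/2}\le\beta^2\sqrt\theta,\quad P_t\psi\le e^t\psi,\quad \beta^2\varphi^2\le3\psi. \tag{4}$$
For a small constant $c>0$, define
$$b=\big(n^{-3/4}s(\psi)\big)^{1/2},\qquad V=\big(c^p+\|z\|_{\rm hi}^p+b^p\big)^{1/p}.$$

**Lemma 4.1.** *There are $\tau_0\le1/100$, $c>0$ and $\rho<1$, depending only on $\delta$, such that the following hold for $\tau\in[\tau_0/2,\tau_0]$ and $h\le1$.*

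*(i) The variable $\xi_h=\sup_{t\le h}|e^{t-A_t}u_t-u_0|$ satisfies $\|\xi_h\|_{L^p}\le C\min\{\sqrt{\theta/n},\ n^{-1/8}V_0\}$.*

*(ii) We have $e^{h-A_h}\|z_h\|_{\rm hi}\le e^{-\delta h}\|z_0\|_{\rm hi}+\xi'_h$, where $\|\xi'_h\|_{L^p}\le C\sqrt{\theta/n}$.*

*(iii) The norm $\|e^{\tau-A_\tau}V_\tau\|_{L^p}$ is at most $\rho V_0$ if $|u_0|\le V_0$, and at most $C|u_0|$ otherwise.*

*Proof.* For (i), apply Lemma 3.4 to $f=\beta\varphi$. Its second bound gives $C\sqrt{\theta/n}$. By (4), $\theta\le n$ and $V\ge c$, its third bound gives
$$\|\xi_h\|_{L^p}^2\le C\big(n^{-1/4}b_0^2+n^{-1/2}\big)\le Cn^{-1/4}V_0^2 .$$

For (ii), apply Lemma 3.4 to $f=(\varphi_k/\sqrt{\lambda_k})_{k\ \rm high}$. By (1), $|f|^2\le\theta$. This part does not use the assumption on $\lambda_3$.

For (iii), choose $\tau_0\le\min\{\tau_1,1/100\}$ with $\frac{24}{25}e^{p\tau_0/2}\le e^{-2p\tau_0}$. Put $U=\max\{V_0,|u_0|\}\ge c$. Let $o(1)$ denote a quantity that tends to zero as $n/\theta\to\infty$, for fixed $\delta,\tau_0,c$. By (ii),
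$$\mathbb E\big[e^{-pA_\tau}\|z_\tau\|_{\rm hi}^p\big]\le e^{-p(1+\delta)\tau}\|z_0\|_{\rm hi}^p+o(1)U^p. \tag{5}$$

Next let $X=e^{-2A_\tau}b_\tau^2$ and $S=n^{-3/4}s_0(P_\tau\psi)\le e^\tau b_0^2$. Lemma 3.4 for $M^s$ gives $X\le S+\zeta$, where $\zeta\ge0$ and $\|\zeta\|_{L^p}\le C\theta n^{-5/4}\le Cn^{-1/4}$. Corollary 3.6(i), Cauchy–Schwarz, (3) and (4) give
$$\mathbb EX\le\tfrac{24}{25}S+Cn^{-3/4}\big(1+\sqrt\theta\,(|u_0|+\|z_0\|_{\rm hi})\big)\le\tfrac{24}{25}S+o(1)U^2 .$$
Now $X\le X\wedge S+\zeta$ and $\mathbb E(X\wedge S)^{p/2}\le S^{p/2-1}\mathbb EX$. Hence
$$\mathbb E\big[e^{-pA_\tau}b_\tau^p\big]\le e^{-2p\tau}b_0^p+o(1)U^p. \tag{6}$$
Together with $A\ge0$, (5) and (6) settle the case $|u_0|>V_0$.

Suppose that $|u_0|\le V_0$. If $V_0\le c_0\sqrt\tau/2$, then (3) and Corollary 3.6(ii) give $c^p\,\mathbb Ee^{-pA_\tau}\le e^{-p(1+\delta/2)\tau}c^p$. Otherwise $c^p\le(2c/(c_0\sqrt\tau))^pV_0^p$. In both cases,
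$$\mathbb E\big[e^{-pA_\tau}V_\tau^p\big]\le\Big(e^{-p(1+\delta/2)\tau}+\big(2c/(c_0\sqrt\tau)\big)^p+o(1)\Big)V_0^p .$$
Choose $c$ small, and then $n/\theta$ large, so that the bracket is at most $e^{-p(1+\delta/4)\tau}$. The claim follows with $\rho=e^{-\delta\tau_0/8}$. ∎

### 4.2 Stability

We observe the process at multiples of $\tau\in[\tau_0/2,\tau_0]$, and write $V[l],u[l],\dots$ for values at time $l\tau$. Define
$$\mathcal G=\{|u|\ge V\},\qquad R=V/|u|,\qquad D=\|z\|_{\rm hi}/|u| .$$

**Proposition 4.2.** *Start in $\mathcal G$, and let $C\log n\le l\le n^4/\tau$. There is an event $\Omega_l$, determined by time $l\tau$, such that*
$$\mathbb P(\Omega_l^c)\le\frac Cn,\qquad \big\|\mathbf 1_{\Omega_l}/u[l]\big\|_{L^p}\le C,\qquad \big\|\mathbf 1_{\Omega_l}D[l]\big\|_{L^p}\le C\sqrt{\theta/n}.$$

*Proof.* Call step $l$ *regular* if the variable $\xi_\tau$ of that step is at most $n^{-1/16}|u[l]|$. Let $\Omega_l$ be the event that steps $0,\dots,l-1$ are regular. On a regular step,
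$$e^{\tau-(A[l+1]-A[l])}\,|u[l+1]|\ge(1-n^{-1/16})|u[l]| .$$
Since $n$ is large, $\rho/(1-n^{-1/16})\le\rho'$ for some $\rho'=\rho'(\delta)<1$. Lemma 4.1(iii) then gives
$$\mathbb E\big[R[l+1]^p;\Omega_{l+1}\big]\le\rho'^p\,\mathbb E\big[R[l]^p;\Omega_l\big]+C .$$
As $R[0]\le1$, we get $\mathbb E[R[l]^p;\Omega_l]\le C$ for all $l$. This proves the second claim, because $1/|u|\le R/c$.

By Lemma 4.1(i), step $l$ is irregular with conditional probability at most $C(n^{-1/16}R[l])^p$. Thus $\mathbb P(\Omega_l^c)\le Cln^{-5}\le C/n$.

Finally, Lemma 4.1(ii) and the second claim give
$$\|\mathbf 1_{\Omega_{l+1}}D[l+1]\|_{L^p}\le\rho'\|\mathbf 1_{\Omega_l}D[l]\|_{L^p}+C\sqrt{\theta/n}.$$
Iterating from $D[0]\le1$ proves the third claim. ∎

### 4.3 From configurations to the estimator

The norm $\|\cdot\|_{\rm hi}$ discounts high modes. Averaging over one relaxation time removes the discount.

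**Lemma 4.3.** *If $u_0\ne0$, then $\mathbb E\,\mathcal E(0)\le C(1+u_0^{-4})(D_0^2+\theta/n)$.*

*Proof.* Let $g=(\varphi_k/\lambda_k)_{k\ge3}$. By (1), $|g|^2\le\theta$ and $\Gamma g=Q|g|^2-2g\cdot Qg\le Q|g|^2+2\theta$. By (2), the coordinates of $Y=e^{-A}z(g)$ satisfy $dY_k=-\lambda_kY_k\,dt+dB_k$, where $B$ is a martingale with $B(0)=0$. The jump rates give
$$n\,d\langle B\rangle\le e^{-2A}\big(s(\Gamma g)+8\theta\Lambda\big)dt .$$
Applying (2) to $e^{-2A}s(|g|^2)$, and using $\int\Lambda e^{-2A}\le1/2$, we get $\mathbb E\int_0^1e^{-2A}s(Q|g|^2)\,dt\le4\theta$. Therefore $\mathbb E|B(1)|^2\le12\theta/n$.

Put $\Xi_k(t)=\int_0^te^{-A}z(\varphi_k)\,dt'$. Solving the linear equation for $Y_k$ gives
$$\Xi_k(t)=(1-e^{-\lambda_kt})Y_k(0)+\lambda_k\int_0^te^{-\lambda_k(t-t')}B_k(t')\,dt' .$$
Let $\Xi_*^2=\sum_{k\ge3}\sup_{t\le1}\Xi_k(t)^2$. Doob's inequality in each coordinate yields $\mathbb E\,\Xi_*^2\le2\|z_0\|_{\rm hi}^2+C\theta/n$. Also $\int_0^1z(\varphi_k)\,dt=\int_0^1e^A\,d\Xi_k$. Integration by parts shows that the component of $\int_0^1z$ orthogonal to $v_2$ has norm at most $2e^{A_1}\Xi_*$.

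Consider the event
$$F=\big\{\xi_1\le|u_0|/2,\ \ \|z_0\|_{\rm hi}+\xi_1'\le|u_0|/4\big\}.$$
By Lemma 4.1, $\mathbb P(F^c)\le C(D_0^2+\theta/(nu_0^2))$. On $F$ we have $\|z_1\|_{\rm hi}\le|u_1|/2$ and $|\int_0^1z(\varphi)\,dt|\ge|u_0|/(2e)$.

Every configuration satisfies $|u|\le2e+\|z\|_{\rm hi}$. Indeed, $\|zP_1\|_1\le2$, the Fiedler component of $zP_1$ has $\ell^1$ norm $|u|/e$, and the remainder has $\|\cdot\|_2$ norm at most $\|z\|_{\rm hi}/e$. So on $F$ we have $|u_1|\le4e$, and hence $e^{A_1}\le2e|u_1|/|u_0|\le C/|u_0|$. The tangent of the angle is therefore at most $C\Xi_*/u_0^2$ on $F$. Squaring and taking expectations proves the lemma. ∎

## 5 Reaching the Fiedler direction

In this section we use only the following properties of $V$ and $\mathcal G$, and not the assumption on $\lambda_3$.

- **(V1)** $c\le V\le C\sqrt n$, and $\mathbb EV_0^2\le C$ for a seeded start.
- **(V2)** For configurations outside $\mathcal G$, we have $|z(\varphi)|\le\sqrt n\,V$ and $\|e^{\tau-A_\tau}V_\tau\|_{L^p}\le\rho V_0$.

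The pair in Section 4 has both properties. Indeed, $\|z\|_{\rm hi}\le2\sqrt\theta$, $b^2\le2\theta$ and $\beta\ge\theta^{-1/2}$, and a seeded start has $\mathbb E\|z_0\|_{\rm hi}^2\le2\theta/m$ and $\mathbb Eb_0^2\le2$.

Let $\sigma$ be the first $l\ge0$ at which the process is in $\mathcal G$. Put $w_l=e^{l\tau-A[l]}$ and $W_l=w_l\,z[l](\varphi)$. Then $W$ is a martingale, and (V2) gives
$$\big\|w_lV[l]\,\mathbf 1_{\{\sigma>l\}}\big\|_{L^2}\le\rho^l\|V_0\|_{L^2}. \tag{7}$$
So $W$ decays to zero unless the process enters $\mathcal G$.

### 5.1 Arbitrary initial configurations

**Proposition 5.1.** *From every initial configuration, $\mathbb P(\sigma>n^4)\le C/n$.*

*Proof.* By Lemma 3.4, the conditional variance of $W_{l+1}-W_l$ is at most $Cw_l^2\theta/n\le Cw_l^2V[l]^2$. With (7) and (V1), this gives $\mathbb EW_{l\wedge\sigma}^2\le Cn$. Hence
$$|z_0(\varphi)|=|\mathbb EW_{l\wedge\sigma}|\le Cn\rho^l+\big(Cn\,\mathbb P(\sigma\le l)\big)^{1/2}.$$
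For a suitable $l_1\le C\log n$, every initial configuration therefore satisfies
$$z_0(\varphi)^2\le\frac1{8n^2}+Cn\,\mathbb P(\sigma\le l_1). \tag{8}$$

We now show that $z(\varphi)$ cannot stay at zero. Follow one walker, started at $i$ say. Whenever the walker being followed is killed, switch to its killer, which is at the same node. The position followed is a $Q$-chain, so $\mathbb Es_t\ge P_t(i,\cdot)/n$.

Since $\Lambda\ge0$, the drift of $z(\varphi)^2$ is at least $-2z(\varphi)^2+s(\Gamma\varphi)/n$. Moreover $\Gamma\varphi=Q\varphi^2+2\varphi^2$. Thus
$$\mathbb Ez_t(\varphi)^2\ge n^{-2}\int_0^te^{-2(t-t')}P_{t'}\Gamma\varphi(i)\,dt'=n^{-2}\big(P_t\varphi^2(i)-e^{-2t}\varphi(i)^2\big).$$
For $t\ge1/2$, Cauchy–Schwarz and (1) give
$$|P_t\varphi^2(i)-1|\le\Big(\sum_{k\ge2}e^{-2\lambda_kt}\varphi_k(i)^2\Big)^{1/2}\pi(\varphi^4)^{1/2}\le\theta e^{-t}.$$
So $\mathbb Ez_t(\varphi)^2\ge1/(2n^2)$ for $t\ge\log(4\theta)$.

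Apply (8) at the first multiple of $\tau$ after $\log(4\theta)$, and take expectations. From any configuration, $\mathcal G$ is then entered within $C\log n$ steps with probability at least $1/(Cn^3)$. The Markov property gives $\mathbb P(\sigma>n^4)\le C\exp(-n/(C\log n))\le C/n$. ∎

### 5.2 Seeded starts

**Proposition 5.2.** *From a seeded start, $\mathbb P(\sigma>C\log n)\le C\eta_m$.*

*Proof.* We show that the total variance accumulated by $W$ before $\sigma$ is $O(1/n)$, even when $\varphi$ is localized. Define
$$\mu_l=\max_j\frac{\mathbb E[w_l^2s[l](j);\sigma>l]}{\pi_j},\qquad S_l=\sum_{l'<l}\mu_{l'},\qquad \omega_l=\mathbb E[w_l^2;\sigma>l]^{1/2}.$$
Then $\mu_0\le2$, and $\omega_l\le C\rho^l$ by (7).

Fix $l$ and a function $f$ with $\pi(f)=0$. For $l'\le l$ put $f^{l'}=e^{(l-l')\tau}P_{(l-l')\tau}f$. Since $\lambda_2=1$, we have $\pi((f^{l'})^2)\le\pi(f^2)$. The sequence $w_{l'}z[l'](f^{l'})$ is a martingale. By Lemma 3.4, its increment at step $l'$ has second moment at most $C\mu_{l'}\pi(f^2)/n$ on $\{\sigma>l'\}$. Stopping at $\sigma$, we obtain
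$$\mathbb E\big[(w_lz[l](f)-z_0(f^0))^2;\ \sigma>l\big]\le\frac{CS_l}n\pi(f^2). \tag{9}$$
Also $\mathbb Ez_0(f^0)^2\le2\pi(f^2)/m$.

Take $f=P_t(\cdot,i)/\pi_i-1$. Then $z(f)=(zP_t)(i)/\pi_i$, and $\pi(f^2)\le\theta/t$ by (1). Since $\theta\le m\le n$, Cauchy–Schwarz gives
$$\mathbb E\big[w_l^2\,|(z[l]P_t)(i)|;\ \sigma>l\big]\le C\pi_i\,\omega_l\,t^{-1/2}(1+S_l)^{1/2}.$$
Insert this in Corollary 3.6(i), with $\psi$ the indicator of a node. As $\frac{24}{25}e^{2\tau}\le\frac{49}{50}$,
$$\mu_{l+1}\le\tfrac{49}{50}\mu_l+C\omega_l^2+C\omega_l(1+S_l)^{1/2}.$$
Summing gives $S_l\le C+C(1+S_l)^{1/2}$, so $S_l\le C$ for all $l$.

Now take $f=\varphi$ in (9). By (V2) and (7), $\mathbb E[W_l^2;\sigma>l]\le Cn\rho^{2l}$, which is at most $1/n$ for a suitable $l\le C\log n$. For this $l$, we get $\mathbb E[z_0(\varphi)^2;\sigma>l]\le C/n$.

The variable $z_0(\varphi)$ is an average of $m$ independent centered variables of variance $2$, each bounded by $2\sqrt\theta$. The Berry–Esseen theorem gives, for any $\gamma>0$,
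$$\mathbb P(\sigma>l)\le\mathbb P\Big(|z_0(\varphi)|\le\frac\gamma{\sqrt m}\Big)+\frac{Cm}{n\gamma^2}\le C\Big(\gamma+\sqrt{\frac\theta m}+\frac m{n\gamma^2}\Big).$$
Take $\gamma=(m/n)^{1/3}$. ∎

### 5.3 Proofs of the upper bounds

*Proof (Theorem 3.1).* For (i), the Markov property at time $t-n^4$ reduces the claim to $t=n^4$. Choose $\tau\in[\tau_0/2,\tau_0]$ so that $t/\tau$ is an integer. By Proposition 5.1, with probability at least $1-C/n$ the process enters $\mathcal G$ within $n^4$ of the $n^4/\tau$ available steps. Apply Proposition 4.2 from that moment. This gives an event $\Omega$, determined by time $t$, with
$$\mathbb P(\Omega^c)\le C/n,\qquad \|\mathbf 1_\Omega/u_t\|_{L^p}\le C,\qquad \|\mathbf 1_\Omega D_t\|_{L^p}\le C\sqrt{\theta/n}. \tag{10}$$
The second and third claims of (i) follow directly. The first follows from Lemma 4.3 at time $t$ and Cauchy–Schwarz.

For (ii), we may assume $t\le n^4$, by (i). Repeat the argument with Proposition 5.2 in place of Proposition 5.1. Then (10) holds with $\mathbb P(\Omega^c)\le C\eta_m+C/n$, so $\mathbb E[\mathcal E(t);\Omega]\le C\theta/n$. Since $1/n\le\eta_m$, Markov's inequality finishes the proof. ∎

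*Proof (Theorem 3.2).* Allow the constants to depend on $\varepsilon$, and take
$$V=(c^p+\|z\|_{\rm hi}^p)^{1/p},\qquad \mathcal G=\{V\le\varepsilon\|z\|_{\rm lo}\}.$$
Every configuration in $\mathcal G$ has the required property, and (V1) holds as before. Outside $\mathcal G$ we have $|z(\varphi)|\le\|z\|_{\rm lo}<V/\varepsilon\le\sqrt nV$.

For the contraction in (V2), the high modes obey (5) with $U=V_0$. If $V_0\le\varepsilon c_0\sqrt\tau/2$, then the first bound in (3) and Corollary 3.6(ii) contract the constant term. Otherwise $c^p\le(2c/(\varepsilon c_0\sqrt\tau))^pV_0^p$. So (V2) holds for small $c$, exactly as in Lemma 4.1(iii). Propositions 5.1 and 5.2 now apply. ∎

## 6 Optimality of the parameters

We prove Theorem 3.3. In (i) and (ii), $\lambda_2$ is simple and the graph is transitive, so $\varphi=\pm1$ and $u=z(\varphi)\in[-2,2]$. The sum in (1) does not depend on $j$, so $\theta=\sum_{k\ge2}1/\lambda_k$.

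*Proof of (i).* Symmetry and uniqueness of the stationary law give $\mathbb Es=2\pi$. The drift of $z(\varphi_k)^2$ has mean zero, and is at least $-2\lambda_kz(\varphi_k)^2+s(\Gamma\varphi_k)/n$. Since $\pi(\Gamma\varphi_k)=2\lambda_k$, we get $\mathbb Ez(\varphi_k)^2\ge2/n$. Summing with weights $1/\lambda_k$ gives the lower bound. The upper bound follows from (10), because $\|z\|_{\rm hi}\le2D$ and $\|z\|_{\rm hi}^2\le4\theta$. ∎

*Proof of (ii).* If the claim is false, there is a sequence of instances with $n\to\infty$ and $\vartheta:=\theta/n\to\infty$ in which
$$\mathbb P(|u|\le\varepsilon)\le K(\varepsilon+1/n)\quad\text{for all }\varepsilon>0. \tag{11}$$
The symbols $O_P$ and $o_P$ refer to this sequence. Define
$$G(i,j)=\int_0^\infty e^{-t}\frac{P_t(i,j)}{\pi_j}\,dt\ge0,\qquad H(\mu)^2=\sum_{i,j}\mu_i\mu_jG(i,j)=\sum_k\frac{\mu(\varphi_k)^2}{1+\lambda_k}.$$
Then $\theta/2\le G(j,j)\le2\theta$. Since the first two modes are bounded,
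$$H(sP_t)^2\le6+e^{-2(1+\delta)t}H(s)^2. \tag{12}$$

*Step 1: $H(s_0)=O_P(\sqrt\vartheta)$.* By Lemma 3.4, $0\le e^{-A_1}s_1\le s_0P_1+\Delta$ coordinatewise, where $\mathbb E[H(\Delta)^2\mid\mathcal F_0]\le C\vartheta$. As $G\ge0$, it follows that
$$e^{-A_1}H(s_1)\le e^{-1-\delta}H(s_0)+3+H(\Delta).$$
Also $e^{1-A_1}u_1=u_0+\xi$, with $\mathbb E\xi^2\le C/n$.

Consider the $\lceil C\log n\rceil$ unit steps before time $0$. By (11), with probability tending to one, all of them start with $|u|\ge n^{-1/4}$ and have $|\xi|\le n^{-3/8}$. On this event, for large $n$,
$$\frac{H(s_{l+1})}{|u_{l+1}|}\le e^{-\delta/2}\frac{H(s_l)}{|u_l|}+\frac{C(1+H(\Delta_l))}{|u_l|}.$$
The initial ratio is at most $Cn^{3/4}\sqrt\vartheta$, so after iteration it contributes at most $\sqrt\vartheta$. By (11), $\mathbb E[|u|^{-1/2};|u|\ge n^{-1/4}]$ is bounded. Hence the square root of the remaining geometric sum has mean $O(\vartheta^{1/4})$ on this event. This proves Step 1.

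*Step 2: killing is too slow.* Let $\Phi=\sum_{i,j}x_iy_jG(i,j)$. If $r_j>0$, then $s_j\ge2/n$, so $\sum_iG(j,i)s_i\ge\vartheta$. Also $QG\le G$ entrywise. By (2), the drift of $e^{-2A}\Phi$ is therefore at most $e^{-2A}(2\Phi-\vartheta\Lambda)$.

For $f,f'\ge0$, (2) also shows that $e^{-2A_{t'}}x_{t'}(P_{t-t'}f)\,y_{t'}(P_{t-t'}f')$ is a supermartingale in $t'\le t$. Hence $\mathbb E[e^{-2A_t}\Phi_t\mid\mathcal F_0]\le H(s_0P_t)^2$. Together with (12), this gives for fixed $t,T>0$
$$\mathbb E\big[e^{2t}(e^{-2A_t}-e^{-2A_{t+T}})\mid\mathcal F_0\big]\le2(1+2T)\Big(\frac{6e^{2t}}\vartheta+e^{-2\delta t}\frac{H(s_0)^2}\vartheta\Big). \tag{13}$$

On the other hand, Lemma 3.4 and (11) give $e^{t-A_t}=u_0/u_t+o_P(1)$. So the nonnegative variable on the left of (13) equals
$$(u_0/u_t)^2-e^{-2T}(u_0/u_{t+T})^2+o_P(1).$$
Take $\varepsilon=1/(12K)$. With probability at least $3/4-o(1)$, all of $|u_0|,|u_t|,|u_{t+T}|$ exceed $\varepsilon$. Fix $T$ with $4e^{-2T}/\varepsilon^2\le\varepsilon^2/8$. For every fixed $t$, the variable then exceeds $\varepsilon^2/16$ with probability at least $1/2$ far along the sequence. By Step 1 and the conditional Markov inequality, this contradicts (13) when $t$ is large. ∎

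*Proof of (iii).* By [6, Theorem 3.4], on bounded time intervals and uniformly in the initial state, the process converges to the solution of
$$\dot x=xQ+\Lambda x-r,\qquad \dot y=yQ+\Lambda y-r .$$
So every weak limit of the stationary laws is invariant under this flow. Along the flow, $x_j>0$ for $t>0$, and the symmetry of $Q$ gives
$$\frac d{dt}\sum_j\log x_j=\sum_{i<j}Q_{ij}\Big(\frac{x_i}{x_j}+\frac{x_j}{x_i}-2\Big)+N\Lambda-\kappa\ge N\Lambda-\kappa .$$
Since $\sum_j\log x_j\le0$, we get $A_t\le\kappa t/N+O(1)$. If $\kappa/N<\lambda_2$, then $z_t=e^{A_t}z_0P_t\to0$ from every initial point. Every invariant law is therefore supported on $\{z=0\}$. ∎

## 7 Concluding remarks

The number of walkers needed by the process of [6] is controlled by the ratio of the hitting time to the relaxation time. For a graph Laplacian with a constant relative gap, $O(N)$ walkers always suffice for a fixed accuracy, and a bounded number can suffice when there is a bottleneck.

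Three questions remain open.

- We do not expect the burn-in $n^4t_{\rm rel}$ from an arbitrary configuration to be optimal. We have proved a logarithmic burn-in only for seeded starts.
- Without a gap after $\lambda_2$, we show that an approximate Fiedler vector is reached, but not that it is retained.
- The lower bound on $n$ is proved for vertex-transitive graphs. On inhomogeneous graphs fewer walkers may suffice.

## A Appendix for Section 3

### A.1 Proof of Lemma 3.4

The martingale property follows from (2). Both martingales have jumps of size at most $2\|f\|_\infty/n$. They have the same predictable quadratic variation, given by
$$n\frac{d\langle M\rangle}{dt}=e^{-2A}\Big(s(\Gamma f_t)+\sum_{i,j}r_js_i|f_t(i)-f_t(j)|^2\Big).$$
Let $F_t=P_{h-t}|f|^2\ge|f_t|^2$. The right side is at most $e^{-2A}\big(s(\Gamma f_t)+2\Lambda s(F_t)+4r(F_t)\big)$.

Put $g_t=3F_t-|f_t|^2\ge2F_t$, so that $(\partial_t+Q)g_t=-\Gamma f_t$. By (2), the drift of $e^{-2A}s(g_t)$ is
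$$-e^{-2A}\big(s(\Gamma f_t)+\Lambda s(g_t)+2r(g_t)\big).$$
Hence $n\langle M\rangle+e^{-2A}s(g_t)$ is a supermartingale. For every stopping time $T\le h$,
$$\mathbb E\big[\langle M\rangle_h-\langle M\rangle_T\mid\mathcal F_T\big]\le\frac3ne^{-2A_T}s_T(F_T). \tag{14}$$

Taking $T=0$ gives the first bound. The right side of (14) is at most $6\|f\|_\infty^2/n$, so (B1) and (B2) of Appendix B give the second.

For the third, let $\tilde M$ be the martingale $M^s$ associated with $|f|^2$. Then $e^{-2A_T}s_T(F_T)\le s_0(F_0)+\tilde M^*$, and the second bound gives $\|\tilde M^*\|_{L^q}\le C_q\|f\|_\infty^2/\sqrt n$. Apply (B1) and (B2) again. ∎

### A.2 Proof of Lemma 3.5

Label the type-$x$ walkers by $\alpha$ and the type-$y$ walkers by $\alpha'$. Let $X_\alpha$ be the trajectory of walker $\alpha$ up to its first killing time $\zeta_\alpha$. Continue it afterwards as a $Q$-chain that takes no part in the dynamics. Define $Y_{\alpha'}$ and $\zeta'_{\alpha'}$ in the same way. These $2n$ trajectories are independent $Q$-chains, and they are Markov in the joint filtration. Put $\nu_t=\bar s_t+K\pi$ and
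$$\ell_\alpha=\frac1n\sum_{\alpha'}\operatorname{av}_t\frac{\mathbf 1\{X_\alpha(t)=Y_{\alpha'}(t)\}}{\nu_t(X_\alpha(t))}.$$

*Collisions with a fixed path.* Condition on $X_\alpha=\chi$. The mean of $\ell_\alpha$ is $\operatorname{av}_t(\bar y_t/\nu_t)(\chi_t)\le1$. By independence of the $Y_{\alpha'}$, its variance is at most
$$\frac2{n\tau^2}\iint_{t<t'}\frac{\bar y_t(\chi_t)}{\nu_t(\chi_t)}\,\frac{P_{t'-t}(\chi_t,\chi_{t'})}{\nu_{t'}(\chi_{t'})}\le\frac2{nK\tau^2}\iint_{t<t'}\frac{P_{t'-t}(\chi_t,\chi_{t'})}{\pi(\chi_{t'})}.$$
Let $d_t(i)=P_t(i,i)/\pi_i$. The spectral expansion gives $P_t(i,j)/\pi_j\le(d_t(i)+d_t(j))/2$, and (1) gives $\int_0^\tau d_t(i)\,dt\le\tau+\theta\le2\theta$. So the last double integral is at most $2\tau\theta$ for every path $\chi$. It follows that
$$\mathbb E\big[(\ell_\alpha-1)_+\mid X_\alpha\big]\le\epsilon_0:=2\sqrt{\theta/(nK\tau)}. \tag{15}$$

*Splitting the collisions.* By independence, the left side of the lemma equals
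$$\frac1{n^2}\sum_{\alpha,\alpha'}\mathbb E\operatorname{av}_t\mathbf 1\{X_\alpha(t)=Y_{\alpha'}(t)\}\frac{\psi_t}{\nu_t}(X_\alpha(t)).$$
We cover the times of each term by three sets.

For $t<\zeta_\alpha\wedge\zeta'_{\alpha'}\wedge\varsigma$, both trajectories are actual walkers. Since $x_jy_j/\nu_t(j)\le r_j/(\kappa K\pi_j)\le r_j/((1+\delta)K)$, these times contribute at most $I/((1+\delta)K\tau)$.

For $t\ge\zeta_\alpha\wedge\varsigma$, the Markov property at $t$ allows us to replace $\psi_t(X_\alpha(t))$ by $\psi(X_\alpha(\tau))$. By (15), these times contribute at most
$$\frac1n\sum_\alpha\mathbb E\big[\psi(X_\alpha(\tau))\,\ell_\alpha;\ \zeta_\alpha\wedge\varsigma<\tau\big]\le\frac1n\sum_\alpha\mathbb E\big[\psi(X_\alpha(\tau));\ \zeta_\alpha\wedge\varsigma<\tau\big]+\epsilon_0x_0(\psi_0).$$
Stop the martingale $\psi_t(X_\alpha(t))$ at $\zeta_\alpha\wedge\varsigma$. Type-$x$ walkers are killed at node $j$ at total rate $nr_j$. So the first term on the right is at most $I+\mathbb E[x_\varsigma(\psi_\varsigma);\varsigma<\tau]$.

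The times $t\ge\zeta'_{\alpha'}\wedge\varsigma$ are treated symmetrically. Adding the three contributions proves the lemma. ∎

### A.3 Proof of Corollary 3.6

Let $O$ denote the left side of Lemma 3.5. Note that $4\bar x\bar y=\bar s^2-\bar z^2$ and $\bar z^2/(\bar s+K\pi)\le|\bar z|$.

(i) Take $K=1/\tau$ and $a=1$. Write $S=s_0(\psi_0)$ and $Z=\pi(\psi)/\tau+\operatorname{av}_t|\bar z_t|(\psi_t)$. Since $\bar s^2/(\bar s+K\pi)\ge\bar s-K\pi$, we have $O\ge(S-Z)/4$. Lemma 3.5 gives $O\le3I+J+S/20$. Thus $3I+J\ge S/5-Z/4$.

The process $e^{-2A}s(\psi_t)$ is a supermartingale, and $A_\varsigma=1$ on $\{\varsigma<\tau\}$. Stopping $M^s$ at $\varsigma$, we obtain
$$\begin{aligned}\mathbb E[e^{-2A_\tau}s_\tau(\psi)]&\le\mathbb E[e^{-A_\varsigma}s_\varsigma(\psi_\varsigma)]-(e^{-1}-e^{-2})J\\&\le S-2e^{-1}I-(e^{-1}-e^{-2})J\ \le\ S-\tfrac15(3I+J).\end{aligned}$$
This is at most $\frac{24}{25}S+Z$.

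(ii) Take $\psi=1$. Then $I=\mathbb E[A_\tau\wedge a]$ and $J=2\mathbb P(\varsigma<\tau)\le2I/a$. Cauchy–Schwarz gives $\sum_j\bar s_j^2/(\bar s_j+K\pi_j)\ge4/(2+K)$, so $O\ge1/(2+K)-c_0/4$. By Lemma 3.5,
$$\frac I\tau\ge\frac{\dfrac1{2+K}-\dfrac{c_0}4-4\sqrt{\dfrac\theta{nK\tau}}}{\Big(2+\dfrac2a\Big)\tau+\dfrac1{(1+\delta)K}} .$$
Concavity gives $1-\mathbb Ee^{-pA_\tau}\ge(1-e^{-pa})I/a$.

First choose $a$ small, so that $(1-e^{-pa})/(pa)$ is close to $1$. Then choose $K$ large. Finally take $\tau_1$, $c_0$ and $\theta/(n\tau)$ small, so that the lower bound on $I/\tau$ is close to $1+\delta$. With these choices,
$$\mathbb Ee^{-pA_\tau}\le1-p(1+\delta/2)\tau\le e^{-p(1+\delta/2)\tau}.\qquad∎$$

## B Two martingale inequalities

**(B1)** (Garsia's lemma; see [9].) Let $B$ be continuous, adapted and increasing on $[0,h]$, with $B_0=0$. Suppose that $\mathbb E[B_h-B_T\mid\mathcal F_T]\le\mathbb E[Z\mid\mathcal F_T]$ for all stopping times $T\le h$. Then $\|B_h\|_{L^q}\le q\|Z\|_{L^q}$ for $q\ge1$.

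**(B2)** (The Burkholder–Rosenthal inequality; see [11].) Let $M$ be a martingale in a Euclidean space with $M_0=0$, and let $q\ge2$. Then
$$\|M^*\|_{L^q}\le C_q\Big(\big\|\langle M\rangle_h^{1/2}\big\|_{L^q}+\big\|\sup_{t\le h}|M_t-M_{t-}|\,\big\|_{L^q}\Big),$$
with $C_q$ independent of the dimension. The reference treats discrete time. Our martingales are bounded and have bounded jump rates, so this form follows by refining a partition of $[0,h]$.
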